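\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dist}{\operatorname{dist}}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Circular Sorting with Prescribed Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05A05, 68P10}
\keywords{Sorting, adjacent transpositions, cyclic permutation, noncrossing partition}

\begin{document}

\begin{abstract}
For every set of permitted final rotations, we find the exact worst case number of adjacent swaps needed to sort $n$ labels on a circle. The two extreme cases are theorems of Adin, Alon and Roichman and of van Zuylen, Bieron, Schalekamp and Yu. We also give a closed formula for the sorting time of each cyclic permutation. It shows that the worst case is unique, and yields the limit law of the sorting time.
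\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how many adjacent swaps are needed to sort $n$ labels on a circle when the sorted circle must end up in one of a prescribed set of positions. Two cases were known. If a single final position is prescribed, the answer is $\lfloor n^2/4\rfloor$. This was conjectured by Feng, Chitturi and Sudborough~\cite{FCS} and proved by van Zuylen, Bieron, Schalekamp and Yu~\cite{ZBSY}. If all $n$ positions are accepted, Adin, Alon and Roichman~\cite{AAR} showed that the answer is
\[
f(n):=\left\lfloor \frac{(n-1)^2}{4}\right\rfloor .
\]
They noted that they knew no way to deduce one of these results from the other. Efficient algorithms for an individual instance are due to Jerrum~\cite{Je} and to Egri-Nagy, Gebhardt, Tanaka and Francis~\cite{EGTF}; see also~\cite{Zu}. Work following~\cite{AAR} has treated other moves: arbitrary transpositions~\cite{BBGGJ}, swaps of consecutive values~\cite{ABR}, and $3$-cycles~\cite{FSW}.

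An {\em arrangement} is a permutation $\pi$ of $\ZZ_n$, where $\pi(i)$ is the label at position $i$. A {\em swap} exchanges the labels at positions $i$ and $i+1$, for some $i\in\ZZ_n$. The sorted arrangements are the {\em rotations} $c^s:i\mapsto i+s$. Let $\ell_s(\pi)$ be the least number of swaps that turn $\pi$ into $c^s$. For a nonempty set $S\subseteq\ZZ_n$ put
\[
f_S(n):=\max_\pi\,\min_{s\in S}\,\ell_s(\pi).
\]
The {\em width} $w(S)$ is the least $w\ge0$ such that $S\subseteq\{a,a+1,\dots,a+w\}$ for some $a\in\ZZ_n$. Let $\varepsilon(S)=1$ if $n$ is even and all elements of $S$ have the same parity, and let $\varepsilon(S)=0$ otherwise. Our main result is the following.

\begin{theorem}\label{t:main}
Let $n\ge2$, let $\emptyset\ne S\subseteq\ZZ_n$, and put $h=\lfloor (n-w(S))/2\rfloor$. Then
\[
f_S(n)=\max\left\{h(n-h),\ \left\lfloor \frac{(n-1)^2}{4}\right\rfloor+\varepsilon(S)\right\}.
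\]
\end{theorem}

The case $S=\ZZ_n$ is the main theorem of~\cite{AAR}, and the case $S=\{0\}$ is that of~\cite{ZBSY}. Neither is used in the proof.

We have $h(n-h)\le (n^2-w(S)^2)/4$, so the first term is at most $f(n)$ once $w(S)\ge\sqrt{2n}$. Hence the bound of~\cite{AAR} needs only two targets, fixed in advance, rather than $n$.

\begin{corollary}\label{c:two}
Let $\pi$ be an arrangement.
\begin{enumerate}
\item[(a)] If $\sqrt{2n}\le s\le n/2$, and $n$ or $s$ is odd, then $\min\{\ell_0(\pi),\ell_s(\pi)\}\le f(n)$.
\item[(b)] For all $s$ outside a set of width less than $\sqrt{2n}$, we have $\ell_s(\pi)\le f(n)$ if $n$ is odd, and $\ell_s(\pi)\le f(n)+1$ if $n$ is even.
\end{enumerate}
\end{corollary}

For (b), apply Theorem~\ref{t:main} to the set of all $s$ that violate the inequality.

Our second result replaces the worst case bound of~\cite{AAR} by an identity. A {\em cyclic permutation} is an arrangement up to cyclic shifts of the positions, and its {\em sorting time} is $d(\pi):=\min_s\ell_s(\pi)$. A triple of positions is {\em inverted} if its cyclic orientation is opposite to that of its labels. Let $I(\pi)$ be the number of inverted triples, and write $\|x\|:=\dist(x,n\ZZ)$.

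\begin{theorem}\label{t:formula}
For every $n\ge2$ and every arrangement $\pi$,
\[
d(\pi)=\frac1n\Big(I(\pi)+\min_{s\in\ZZ_n}\sum_{i\in\ZZ_n}\|\pi(i)-i-s\|^2\Big).
\]
\end{theorem}

For example, $\pi(i)=5i$ on $\ZZ_8$ has $d(\pi)=(32+32)/8=8$, as found in~\cite{EGTF}. The reversed order maximizes both terms of the formula at once, which explains the value $f(n)$.

The formula has further consequences. The reversed order is the only cyclic permutation that needs $f(n)$ swaps, and there is a sharp stability version of this fact (Theorem~\ref{t:stability}). A typical cyclic permutation needs $n^2/6-\Theta(n^{3/2})$ swaps, with an explicit limit law (Theorem~\ref{t:limit}). Together with Corollary~\ref{c:tails}, this provides estimates of the kind requested in~\cite[Remark 2.3]{AAR}. If mirror images are accepted as well, as in the genome model of~\cite{EGTF}, the worst case drops to $(1+o(1))n^2/6$ (Theorem~\ref{t:mirror}).

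Theorem~\ref{t:formula} is proved in Section~\ref{s:single}. Subsections~\ref{s:upper} and~\ref{s:lower} contain the two halves of the proof of Theorem~\ref{t:main}. Section~\ref{s:count} deals with the distribution of the sorting time, and Section~\ref{s:mirror} with reflections. Swaps of non-adjacent labels, also studied in~\cite{AAR}, are not considered here.

\section{Sorting to a single rotation}\label{s:single}

\subsection{An exact formula}

An {\em $s$-displacement vector} of $\pi$ is an integer vector $\delta=(\delta_i)_{i\in\ZZ_n}$ with
\[
\delta_i\equiv\pi(i)-i-s\pmod n\quad(\forall i),\qquad \sum_i\delta_i=0 .
\]
Such vectors exist, since $\sum_i(\pi(i)-i-s)\equiv0\pmod n$. Let $V_s(\pi)$ be the minimum of $|\delta|^2=\sum_i\delta_i^2$ over all of them. Call $\delta$ {\em tight} if $\max_i\delta_i-\min_i\delta_i\le n$. The aim of this subsection is the following identity.

\begin{theorem}\label{t:single}
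For every arrangement $\pi$ and every $s\in\ZZ_n$,
\[
n\,\ell_s(\pi)=I(\pi)+V_s(\pi).
\]
\end{theorem}

Tight vectors, and the sorting procedure they guide, are due to Jerrum~\cite{Je}. The decrease of $|\delta|^2$ is used in~\cite{ZBSY} to show that this procedure terminates. The additional observation here is that $I(\pi)+|\delta|^2$ decreases by exactly $n$ at each step.

\begin{lemma}\label{l:tight}
An $s$-displacement vector $\delta$ satisfies $|\delta|^2=V_s(\pi)$ if and only if it is tight.
\end{lemma}

\begin{proof}
If $\delta_j-\delta_i>n$, then adding $n$ to $\delta_i$ and subtracting $n$ from $\delta_j$ decreases $|\delta|^2$. Conversely, if $\delta$ is tight, choose a real $m$ with $|\delta_i-m|\le n/2$ for all $i$. Any $s$-displacement vector $\eta$ has $|\eta_i-m|\ge|\delta_i-m|$ for all $i$. Squaring and summing gives $|\eta|^2+nm^2\ge|\delta|^2+nm^2$.
\end{proof}

\begin{lemma}\label{l:swap}
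Let $\delta$ be an integer vector with $\delta_j\equiv\pi(j)-j-s \pmod n$ for all $j$. Let $\pi'$ be obtained from $\pi$ by the swap at $i,i+1$, and put
\[
\delta'_i=\delta_{i+1}+1,\qquad\delta'_{i+1}=\delta_i-1,\qquad\delta'_j=\delta_j\quad(j\ne i,i+1).
\]
Then $\delta'$ has the same sum as $\delta$, and satisfies the corresponding congruences for $\pi'$. The number $u=\delta_{i+1}-\delta_i+1$ is not divisible by $n$, and
\[
\big(I(\pi')+|\delta'|^2\big)-\big(I(\pi)+|\delta|^2\big)=
\begin{cases} n,&\text{if } 0<u<n;\\ -n,&\text{if } -n<u<0.\end{cases}
\]
\end{lemma}

\begin{proof}
The claims about the sum and the congruences are immediate. Also $u\equiv\pi(i+1)-\pi(i)\not\equiv0\pmod n$. Let $v\in\{1,\dots,n-1\}$ be the residue of $u$.

A triple of labels changes its orientation only if it contains both swapped labels, and all $n-2$ such triples do change. The triple of positions $\{i,i+1,j\}$ is inverted in $\pi$ exactly when $\pi(j)$ is one of the $v-1$ labels $\pi(i)+1,\dots,\pi(i)+v-1$. Hence
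\[
I(\pi')-I(\pi)=(n-1-v)-(v-1)=n-2v .
\]
Since $|\delta'|^2-|\delta|^2=2u$, the total change is $n+2(u-v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Put $\Phi=I+V_s$, so that $\Phi\ge0$ and $\Phi(c^s)=0$.

Consider any $\pi$ and any position $i$, and take a tight $s$-displacement vector $\delta$. If $\delta_{i+1}-\delta_i=n$, interchange these two entries; the result is again a tight $s$-displacement vector of $\pi$. We may thus assume $-n<u\le n$, and then $0<|u|<n$. By Lemmas~\ref{l:tight} and~\ref{l:swap}, $\Phi(\pi')\le\Phi(\pi)+n$. So no swap increases $\Phi$ by more than $n$. Walking from $c^s$ to $\pi$ gives $\Phi(\pi)\le n\,\ell_s(\pi)$.

Now let $\pi\ne c^s$. A tight vector $\delta$ is nonzero and has sum zero, so $\delta_{i+1}<\delta_i$ for some $i\in\ZZ_n$. For this $i$ we have $-n<u<0$, and therefore $\Phi(\pi')\le\Phi(\pi)-n$. Repeating this step, we reach $c^s$ after at most $\Phi(\pi)/n$ swaps.
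\end{proof}

We shall also need the analogous identity on a line. View $\pi$ as a permutation of $\{0,\dots,n-1\}$, with $\inv(\pi)$ inversions, and take $\delta_i=\pi(i)-i$. For a swap at $i,i+1$ with $0\le i\le n-2$ we have $u=\pi(i+1)-\pi(i)$. Lemma~\ref{l:swap} and induction on $\inv(\pi)$ give
\begin{equation}\label{e:line}
n\,\inv(\pi)=I(\pi)+\sum_{i=0}^{n-1}(\pi(i)-i)^2 .
\end{equation}
This linear identity is not new. It underlies Daniels' inequality between the rank correlations of Kendall and Spearman~\cite{Da}, and $n\,\inv(\pi)-\sum_i(\pi(i)-i)^2$ is the cyclic weighted inversion number of~\cite{ABR}.

\subsection{The best rotation}

Put $V(\pi):=\min_sV_s(\pi)$, so that $n\,d(\pi)=I(\pi)+V(\pi)$. Define
\[
Q_\pi(t):=\sum_i\|\pi(i)-i-t\|^2\quad(t\in\RR),\qquad
M_n:=\begin{cases}n(n^2-1)/12,& n\text{ odd};\\ n(n^2-4)/12,& n\text{ even}.\end{cases}
\]
A direct calculation gives
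\begin{equation}\label{e:f}
\binom n3+M_n=n f(n).
\end{equation}
The next lemma completes the proof of Theorem~\ref{t:formula}.

\begin{lemma}\label{l:V}
For every arrangement $\pi$,
\[
V(\pi)=\min_{s\in\ZZ}Q_\pi(s)=\min_{t\in\RR}Q_\pi(t)\le M_n .
\]
\end{lemma}

\begin{proof}
Clearly $Q_\pi(s)\le V_s(\pi)$ for every integer $s$. Given a real $t$, choose integers $x_i\equiv\pi(i)-i\pmod n$ as close to $t$ as possible. Their mean $s$ is an integer, and $(x_i-s)_i$ is an $s$-displacement vector. Thus
\[
Q_\pi(t)=\sum_i(x_i-s)^2+n(s-t)^2\ge V(\pi)+n\dist(t,\ZZ)^2 .
\]
This proves both equalities. The average of $Q_\pi(t)$ over $t=j+(n-1)/2$, $0\le j<n$, is $n(n^2-1)/12$. At these points $\dist(t,\ZZ)$ is $0$ for odd $n$ and $1/2$ for even $n$, so $V(\pi)\le M_n$.
\end{proof}

\section{Sorting to a set of rotations}

In this section $S$ is a nonempty subset of $\ZZ_n$, and $h$ is as in Theorem~\ref{t:main}.

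\subsection{Upper bound}\label{s:upper}

Here we establish one half of Theorem~\ref{t:main}.

\begin{theorem}\label{t:upper}
For every $n\ge2$,
\[
f_S(n)\le\max\{h(n-h),\,f(n)+\varepsilon(S)\}.
\]
\end{theorem}

We shall write $\ell_s(\pi)$ as $k(n-k)$ minus a nonnegative defect, which depends on a rotated copy of $\pi$. The main point is that two different rotated copies cannot both have a small defect.

For a permutation $\sigma$ of $\ZZ_n$, choose integers $0\le b_i\le n$ with $b_i\equiv\sigma(i)-i\pmod n$, and define the {\em defect}
\begin{equation}\label{e:def}
\Delta(\sigma):=\frac1n\Big(\sum_ib_i(n-b_i)-I(\sigma)\Big).
\end{equation}
It does not matter whether $b_i=0$ or $b_i=n$ is chosen at a fixed point. The defect is invariant under conjugation by $c$. If $\sigma$ is viewed as a permutation of $\{0,\dots,n-1\}$ and $e_i=|\sigma(i)-i|$, then $b_i(n-b_i)=e_i(n-e_i)$. By~\eqref{e:line},
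\begin{equation}\label{e:DG}
\Delta(\sigma)=\sum_{i=0}^{n-1}|\sigma(i)-i|-\inv(\sigma).
\end{equation}

A partition of points on a circle is {\em noncrossing} if no two points of one block separate two points of another block. Let $\kappa(\sigma)$ be the largest number of blocks in a noncrossing partition of $\ZZ_n$ all of whose blocks are $\sigma$-invariant.

\begin{lemma}\label{l:defect}
For every permutation $\sigma$ of $\ZZ_n$ we have $\Delta(\sigma)\ge n-\kappa(\sigma)\ge0$.
\end{lemma}

With the number of cycles in place of $\kappa$, this is an inequality of Diaconis and Graham~\cite{DG}. The stated form is implicit in the theory of positroids~\cite{Po,KLS,ARW}, where $\Delta$ is the dimension of a positroid cell and $\kappa$ counts connected components. The direct proof below is modeled on the bridge decomposition of such cells.

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For fixed $n$ we use induction on the finitely many values of $\Delta$.

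Suppose that $\sigma$ has a fixed point. After conjugating by a rotation, we may assume that it is $n-1$. The restriction $\bar\sigma$ to $\{0,\dots,n-2\}$ has $\Delta(\bar\sigma)=\Delta(\sigma)$ by~\eqref{e:DG}, and $\kappa(\sigma)\ge\kappa(\bar\sigma)+1$. The claim for $\bar\sigma$ implies the claim for $\sigma$.

Otherwise $1\le b_j\le n-1$ for all $j$. Choose $i\in\ZZ_n$ with $b_{i+1}\ge b_i$, and apply Lemma~\ref{l:swap} to $\sigma$ and $b$, obtaining $\sigma'$ and $b'$. Here $0<u<n$, the entries of $b'$ lie in $[0,n]$, and $b'$ has the same sum as $b$. Hence $\Delta(\sigma')=\Delta(\sigma)-1$, by~\eqref{e:def}.

In an optimal partition for $\sigma'$, merge the blocks containing $i$ and $i+1$ if they are different. The resulting blocks are $\sigma$-invariant. The partition is still noncrossing, since no two points of a third block separate $i$ from $i+1$. Thus $\kappa(\sigma)\ge\kappa(\sigma')-1$, and
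\[
\Delta(\sigma)=\Delta(\sigma')+1\ge n-\kappa(\sigma')+1\ge n-\kappa(\sigma).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:three}
If every block of a noncrossing partition of $\{1,\dots,3r\}$ lies in a single residue class modulo $3$, then there are at least $2r+1$ blocks.
\end{lemma}

\begin{proof}
Call $[x,y]$ a {\em link} if $x<y$ are consecutive elements of a block. The number of links is $3r$ minus the number of blocks. Any two links are nested or have disjoint interiors, and all their lengths are divisible by $3$.

Assign each unit interval $[z,z+1]$ to the shortest link containing it, if there is one. The link $[x,y]$ receives $[x,x+1]$. The number of unit intervals it receives is $y-x$ minus the total length of the maximal links properly inside it. This number is therefore a positive multiple of $3$. There are $3r-1$ unit intervals, so there are at most $r-1$ links.
\end{proof}

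The following lemma is the key step.

\begin{lemma}\label{l:key}
For every permutation $\sigma$ of $\ZZ_n$ and every nonzero $t\in\ZZ_n$,
\[
\kappa(\sigma)+\kappa(c^t\sigma)\le n+2 .
\]
Consequently, $\Delta(\sigma)+\Delta(c^t\sigma)\ge n-2$.
\end{lemma}

\begin{proof}
Put $\tau=c^t\sigma$, and let $\mathcal A$ and $\mathcal B$ be optimal partitions for $\sigma$ and $\tau$. We build a multigraph $G$ with vertex set $\ZZ_n$.

Write each cycle of $\sigma^{-1}$ as a product of transpositions that form a path through its points, and draw these transpositions as red edges. Add red edges until each block of $\mathcal A$ carries a red spanning tree. Draw blue edges in the same way, using $\tau$ and $\mathcal B$. Then $G$ has $2n-\kappa(\sigma)-\kappa(\tau)$ edges. Moreover, $c^t=\tau\sigma^{-1}$ is a product of transpositions corresponding to distinct edges of $G$.

Assume that $\kappa(\sigma)+\kappa(\tau)\ge n+3$. Then $G$ has at most $n-3$ edges, so at least three of its components are trees. If the edges of a forest are multiplied in any order, each factor merges two cycles, so the cycles of the product are the components of the forest. Hence each tree component of $G$ contains a cycle of $c^t$ that induces a connected subgraph. Take such cycles $Y_1,Y_2,Y_3$ from three different components. They are cosets of the subgroup generated by $t$, whose order is some $r\ge2$. Their union $Y$ spans at least $3(r-1)$ edges of $G$.

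Going around the circle, the $3r$ points of $Y$ belong to the three cosets in a periodic pattern of period $3$. Each block of $\mathcal A$ lies in one component of $G$, so it meets at most one of these cosets. By Lemma~\ref{l:three}, the restriction of $\mathcal A$ to $Y$ has at least $2r+1$ blocks. The red edges form a forest and stay inside blocks, so $Y$ spans at most $3r-(2r+1)=r-1$ red edges. Likewise it spans at most $r-1$ blue edges. Thus $3(r-1)\le2(r-1)$, a contradiction.

The second inequality now follows from Lemma~\ref{l:defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix $\pi$. For each $s\in S$ choose a tight $s$-displacement vector $\delta$, and put
\[
k_s=-\min_i\delta_i\in[0,n],\qquad a_s=s-k_s\in\ZZ_n,\qquad \sigma_s=c^{-a_s}\pi .
\]
The numbers $b_i=\delta_i+k_s$ lie in $[0,n]$, have sum $nk_s$, and satisfy $b_i\equiv\sigma_s(i)-i\pmod n$. Also $I(\sigma_s)=I(\pi)$. By Theorem~\ref{t:single} and~\eqref{e:def},
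\[
n\,\ell_s(\pi)=I(\pi)+|b|^2-nk_s^2,\qquad n\,\Delta(\sigma_s)=n^2k_s-|b|^2-I(\pi).
\]
Adding the two equations gives
\begin{equation}\label{e:ell}
\ell_s(\pi)=k_s(n-k_s)-\Delta(\sigma_s).
\end{equation}
There are two cases.

\begin{enumerate}
\item[(a)] Suppose that all the $a_s$, $s\in S$, are equal to some $a$. Let $k^-$ and $k^+$ be the smallest and the largest of the $k_s$. Then $S\subseteq\{a+k^-,\dots,a+k^+\}$, so $k^-+(n-k^+)\le n-w(S)$. One of the integers $k^-$ and $n-k^+$ is therefore at most $h$. Since $\Delta\ge0$ and $h\le n/2$, the corresponding $s$ has $\ell_s(\pi)\le h(n-h)$.

\item[(b)] Suppose that $a_s\ne a_{s'}$ for some $s,s'\in S$. By~\eqref{e:ell} and Lemma~\ref{l:key},
\[
\ell_s(\pi)+\ell_{s'}(\pi)\le2\left\lfloor\frac{n^2}4\right\rfloor-(n-2)=
\begin{cases}2f(n)+1,& n\text{ odd};\\ 2f(n)+2,& n\text{ even}.\end{cases}
\]
This suffices if $n$ is odd or $\varepsilon(S)=1$.

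In the remaining case $n$ is even and $S$ contains elements of both parities. We may then choose $s$ and $s'$ of opposite parity, since otherwise all the $a_s$ would be equal. Now $c^{s-s'}$ is an odd permutation, so $\ell_s(\pi)+\ell_{s'}(\pi)$ is odd. It is therefore at most $2f(n)+1$, and one of the two terms is at most $f(n)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Lower bound}\label{s:lower}

The two terms in Theorem~\ref{t:main} come from rotations and from reversals. These are the examples used in~\cite{FCS} and in~\cite{AAR}, respectively.

\begin{theorem}\label{t:lower}
For every $n\ge2$,
\[
f_S(n)\ge\max\{h(n-h),\,f(n)+\varepsilon(S)\}.
\]
\end{theorem}

\begin{proof}
For $0\le k\le n$, the rotation $c^{s+k}$ has no inverted triples. It has a tight $s$-displacement vector with $n-k$ entries equal to $k$ and $k$ entries equal to $k-n$. Theorem~\ref{t:single} gives $\ell_s(c^{s+k})=k(n-k)$.

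Let $S\subseteq\{a,\dots,a+w\}$ with $w=w(S)$, and take $\pi=c^{a+w+h}$. For every $s\in S$ we have $\pi=c^{s+k}$ with $h\le k\le h+w\le n-h$. Hence $\ell_s(\pi)\ge h(n-h)$.

Next take the reversal $\rho_j(i)=j-i$, for which $I(\rho_j)=\binom n3$. Its $s$-displacement vectors satisfy $\delta_i\equiv j-s-2i\pmod n$, and a tight one is as follows.
\begin{enumerate}
\item[(a)] If $n$ is odd, it takes each integer value in $[-\frac{n-1}2,\frac{n-1}2]$ once. Then $V_s=M_n$.
\item[(b)] If $n$ is even and $j-s-\frac n2$ is odd, it takes each of the values $1-\frac n2,3-\frac n2,\dots,\frac n2-1$ twice. Again $V_s=M_n$.
\item[(c)] If $n$ is even and $j-s-\frac n2$ is even, it takes each of the values $\pm\frac n2$ once, and each of $2-\frac n2,4-\frac n2,\dots,\frac n2-2$ twice. Then $V_s=n(n^2+8)/12=M_n+n$.
\end{enumerate}
By~\eqref{e:f}, $\ell_s(\rho_j)$ is $f(n)$ in cases (a) and (b), and $f(n)+1$ in case (c). If $\varepsilon(S)=1$, we can choose $j$ so that (c) holds for all $s\in S$.
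\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Counting by sorting time}\label{s:count}

Write $-\pi$ for the arrangement $i\mapsto-\pi(i)$. Then $d(-\pi)$ is the number of swaps needed to bring $\pi$ to the reversed cyclic order, and
\begin{equation}\label{e:compl}
I(\pi)+I(-\pi)=\binom n3 .
\end{equation}

\subsection{The two tails}

\begin{theorem}\label{t:stability}
For every arrangement $\pi$,
\[
f(n)-d(\pi)\le d(-\pi)\le3\big(f(n)-d(\pi)\big).
\]
In particular, only the reversed cyclic order needs $f(n)$ swaps. The constant $3$ is best possible whenever $n>1$ is coprime to $6$.
\end{theorem}

\begin{proof}
The first inequality is the triangle inequality, since $d(\rho_0)=f(n)$. By Lemma~\ref{l:V}, \eqref{e:f} and~\eqref{e:compl},
\begin{equation}\label{e:gap}
n\big(f(n)-d(\pi)\big)=I(-\pi)+M_n-V(\pi)\ge I(-\pi).
\end{equation}
So it suffices to show that $d(\sigma)\le3I(\sigma)/n$ for every arrangement $\sigma$.

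Fix a position $i$, and list the residues of $\sigma(i+j)-\sigma(i)$ in $\{1,\dots,n-1\}$, for $j=1,\dots,n-1$. The inversions of this list correspond to the inverted triples containing $i$. Sorting the list by adjacent swaps sorts the circle, and the average number of inversions over all $i$ is $3I(\sigma)/n$.

For sharpness take $\pi(i)=-2i$. Both $\pi(i)-i$ and $-\pi(i)-i$ run over all residues, so $V(\pi)=V(-\pi)=M_n$, and equality holds in~\eqref{e:gap}. For $\sigma=-\pi$, each of the lists above is $2,4,\dots,n-1,1,3,\dots,n-2$, with $(n^2-1)/8$ inversions. Thus $I(-\pi)=M_n/2$ and $d(-\pi)=3I(-\pi)/n$.
\end{proof}

Let $N(k)$ be the number of cyclic permutations with $d\le k$, and let $N^*(k)$ be the number with $d\ge f(n)-k$.

\begin{corollary}\label{c:tails}
For integers $0\le k\le f(n)$ we have $N(k)\le N^*(k)\le N(3k)$. Both $N(k)$ and $N^*(k)$ equal $(1+k/n)^ne^{O(n)}$, uniformly in $k$.
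\end{corollary}

\begin{proof}
The inequalities follow from Theorem~\ref{t:stability}.

For any $k\ge0$, a cyclic permutation with $d\le k$ has a representative with $\ell_0\le k$. The operation of Lemma~\ref{l:swap} changes $\sum_i|\delta_i|$ by at most $2$. So this representative has a $0$-displacement vector with $\sum_i|\delta_i|\le2k$, and the vector determines it. Hence
\[
N(k)\le2^n\binom{n+2k}{n}\le\big(2e(1+2k/n)\big)^n .
\]

For the lower bound let $k\le f(n)$ and $b=\lfloor k/n\rfloor+1\le n$. Keep the label $0$ fixed, and order the other labels according to any inversion table with all entries less than $b$. This creates at most $k$ inversions, so
\[
N(k)\ge\prod_{j=1}^{n-1}\min\{j,b\}\ge\prod_{j=1}^{n-1}\frac{jb}n\ge b^{n-1}e^{-n}.\qedhere
\]
\end{proof}

\subsection{The typical sorting time}

In this subsection $\pi$ denotes the usual constant.

\begin{theorem}\label{t:limit}
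Let $\sigma$ be a uniformly random cyclic permutation of order $n$. As $n\to\infty$, the variable $n^{-3/2}\big(d(\sigma)-n^2/6\big)$ converges in distribution to
\[
\min_{0\le t\le1}\ \sum_{j\ge1}\frac{A_j\cos2\pi jt+B_j\sin2\pi jt}{\sqrt2\,\pi^2j^2},
\]
where the $A_j$ and $B_j$ are independent standard normal variables.
\end{theorem}

We use Hoeffding's combinatorial central limit theorem~\cite{Ho} in the following form. Suppose that real $n\times n$ matrices $(a_{il})$ have zero row and column sums, that $\max|a_{il}|\to0$, and that $\frac1n\sum a_{il}^2\to v>0$. Then $\sum_ia_{i\sigma(i)}$, for a uniformly random permutation $\sigma$, converges in distribution to a centered normal variable of variance $v$.

\begin{proof}
We may take $\sigma$ to be a uniformly random arrangement. Each triple is inverted with probability $1/2$. If triples $T$ and $T'$ share at most one position, then exchanging the labels at two positions of $T\setminus T'$ changes the status of $T$ but not that of $T'$. The two events are therefore independent, and $I(\sigma)$ has variance $O(n^4)$. It follows that $n^{-3/2}(I(\sigma)/n-n^2/12)\to0$ in probability.

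By Lemma~\ref{l:V}, it remains to find the limit of $\min_tX_n(t)$, where
\[
X_n(t):=n^{-5/2}\big(Q_\sigma(nt)-n^3/12\big).
\]
The Fourier expansion $\dist(x,\ZZ)^2=\frac1{12}+\sum_{j\ge1}(-1)^j\cos(2\pi jx)/(\pi j)^2$ gives
\[
X_n(t)=\sum_{j\ge1}\frac{(-1)^j}{\pi^2j^2}\operatorname{Re}\big(\xi_je^{-2\pi\mathrm{i}jt}\big),\qquad
\xi_j:=\frac1{\sqrt n}\sum_{l\in\ZZ_n}e^{2\pi\mathrm{i}j(\sigma(l)-l)/n}.
\]
If $n\nmid j$ then $\EE|\xi_j|^2=n/(n-1)$, and if $n\mid j$ then $\xi_j=\sqrt n$. Thus the expected supremum norm of the sum of the terms with $j>J$ is $O(1/J+n^{-3/2})$. For the limiting series it is $O(1/J)$.

Fix $J$, and real numbers $\alpha_j,\beta_j$ that are not all zero. For $n>2J$, the matrix
\[
a_{il}=\frac1{\sqrt n}\sum_{j=1}^J\Big(\alpha_j\cos\frac{2\pi j(l-i)}n+\beta_j\sin\frac{2\pi j(l-i)}n\Big)
\]
has zero row and column sums, and $\frac1n\sum a_{il}^2=\frac12\sum_j(\alpha_j^2+\beta_j^2)$. By Hoeffding's theorem and the Cram\'er--Wold device, the real and imaginary parts of $\xi_1,\dots,\xi_J$ converge jointly to independent centered normal variables of variance $1/2$. The minimum of a function is $1$-Lipschitz in the supremum norm, so letting $J\to\infty$ completes the proof.
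\end{proof}

\section{Sorting up to reflection}\label{s:mirror}

Suppose that the labels may end up in either clockwise or counterclockwise order. The worst case sorting time is then
\[
g(n):=\max_\pi\,\min\{d(\pi),d(-\pi)\}.
\]

\begin{theorem}\label{t:mirror}
For every $n\ge2$,
\[
g(n)\le\begin{cases}(n-1)(2n-1)/12,& n\text{ odd};\\ (n-2)(2n+1)/12,& n\text{ even}.\end{cases}
\]
Equality holds whenever $-1$ is a square modulo $n$. For general $n$ we have $g(n)\ge n^2/6-O(n^{3/2})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:V} and~\eqref{e:compl},
\[
n\big(d(\pi)+d(-\pi)\big)=\binom n3+V(\pi)+V(-\pi)\le\binom n3+2M_n .
\]
Dividing by $2n$ gives the upper bound.

Let $a^2\equiv-1\pmod n$, and take $\pi(i)=ai$. Then $-\pi=\pi^{-1}$, so $I(-\pi)=I(\pi)$. Since $(a-1)(a+1)\equiv-2\pmod n$, and $a$ is odd when $n$ is even, we have $\gcd(a\pm1,n)=\gcd(2,n)$. Hence the residues $\pi(i)-i$, and also the residues $-\pi(i)-i$, form the same multiset as the residues $-2i$. As $V$ depends only on this multiset, $V(\pi)=V(-\pi)=V(\rho_0)=M_n$. Thus $d(\pi)=d(-\pi)$, and both attain the bound.

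Finally, by Theorem~\ref{t:limit} there is a constant $C$ such that a random $\sigma$ has $d(\sigma)\ge n^2/6-Cn^{3/2}$ with probability greater than $1/2$. The same holds for $-\sigma$, so some $\sigma$ satisfies both inequalities.
\end{proof}

We have not determined $g(n)$ exactly for all $n$, nor the factor $e^{O(n)}$ in Corollary~\ref{c:tails}.

\begin{question}
Is $g(n)=n^2/6-n/4+O(1)$ for all $n$?
\end{question}

\end{document}
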